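\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma-definition}[theorem]{Lemma--Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

\title[Stable limits with the maximal number of components]{Stable limits of surfaces of general type with the maximal number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable limit of a family of minimal surfaces of general type has at most $c_2=12\chi-K^2$ irreducible components. We prove that this bound is attained whenever $2\chi\leq K^2\leq8\chi$ and $K^2\equiv8\chi\pmod{12}$, and that it is sharp up to an absolute additive constant for all invariants with $2\chi-6\leq K^2\leq8\chi-150$. In particular, the largest number of components of a stable limit with given $K^2$ is $5K^2+O(1)$. The degenerations are obtained from double covers and $(\mathbb{Z}/2\mathbb{Z})^2$-covers of toric surfaces.
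\end{abstract}

\maketitle

\section{Introduction}

In \cite{KSB88}, Koll\'ar and Shepherd-Barron introduced stable surfaces in order to compactify the moduli space of surfaces of general type. Alexeev \cite{Ale94} proved that those with given $K^2$ form a bounded family. One of the first things one would like to know about this family is into how many pieces a smooth surface can break. For curves of genus $g\geq2$ the answer is $2g-2$. For surfaces, let
\[
N(K^2,\chi)
\]
be the largest number of irreducible components of a stable limit of minimal surfaces of general type with $K_S^2=K^2$ and $\chi(\mathcal{O}_S)=\chi$.

Two kinds of upper bounds are known. Koll\'ar \cite{Kol94} showed that each component of a reducible stable surface has volume at least $\frac{1}{1764}$, and Liu and Shokurov \cite{LS23} found the optimal constant $\frac{1}{462}$. Hence $N(K^2,\chi)\leq462K^2$. For limits of smooth surfaces one can do much better. Following Lee \cite{Lee99}, one applies the orbifold Bogomolov--Miyaoka--Yau inequality to the components of a minimal degeneration and finds that
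\begin{equation}
\label{eq:lee}
N(K^2,\chi)\leq c_2=12\chi-K^2.
\end{equation}
The argument is recalled in Section~\ref{sec:previous}.

Less is known about lower bounds. Products of maximally degenerate stable curves give equality in \eqref{eq:lee} on the line $K^2=8\chi$, and degenerations into pairs of pants \cite{Mik04} break surfaces of large degree in $\mathbb{P}^3$ into roughly $K^2$ pieces. However, a Gorenstein stable surface has at most $K^2$ components, whereas $c_2$ can be as large as $5K^2+36$. There are limits with more than $K^2$ components, for example the reducible surfaces with $K^2=1$ in \cite{GPSZ24}. To approach \eqref{eq:lee} near the Noether line, one needs an unbounded number of components whose average volume tends to $\frac{1}{5}$, and we do not know of earlier examples of this kind. Our first result, proved in Section~\ref{sec:count}, shows that they exist.

\begin{theorem}
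\label{thm:exact}
Let $K^2,\chi$ be positive integers with $2\chi\leq K^2\leq8\chi$ and $K^2\equiv8\chi\pmod{12}$. Then
\[
N(K^2,\chi)=12\chi-K^2.
\]
\end{theorem}

Thus \eqref{eq:lee} is attained infinitely often on every line of rational slope $K^2/\chi\in[2,8]$. For instance, there are surfaces with $K^2=4$ and $\chi=2$ that degenerate to a stable surface with $20$ components.

Let us describe the construction. In Lemma--Definition~\ref{lem:surfaces} we consider genus $2$ fibrations given birationally by
\[
y^2=F(x,t),\qquad w^2=G(t),
\]
where the Newton polygon $P$ of $F$ lies in the strip $0\leq i\leq6$ of the $(i,j)$-plane. We degenerate the branch curves according to a regular subdivision, as in Viro's patchworking \cite{Vir84}; see also \cite[Chapter~11]{GKZ94}. Each cell gives a surface in the central fiber, but this surface may be contracted in the stable limit. Proposition~\ref{prop:cells} shows that it survives if the cell meets the interior of a certain polygon $\Pi$ contained in the strip $2\leq i\leq4$. The polygon $\Pi$ plays the role of the Fine interior \cite{Rei87,Bat23}, and the way in which we use pluricanonical forms comes from the theory of the essential skeleton \cite{KS06,MN15,NX16}.

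A triangulation by short edges loses a fixed proportion of its triangles, because those near the vertical sides of $P$ do not reach the middle strip. The main point is the triangulation by long and thin triangles in Proposition~\ref{prop:triangulation}. Apart from a bounded number of exceptions, it only loses the triangles with an edge on a vertical side.

The exceptions occur at the two ends of $P$. In Theorem~\ref{thm:exact} the ends are shaped so that there are none. Allowing other shapes removes the congruence condition and reaches the Noether line, at a bounded cost.

\begin{theorem}
\label{thm:general}
Let $K^2,\chi$ be positive integers with $2\chi-6\leq K^2\leq8\chi-150$. Then
\[
12\chi-K^2-100\leq N(K^2,\chi)\leq12\chi-K^2.
\]
\end{theorem}

This determines the optimal linear growth in terms of the volume alone.

\begin{corollary}
\label{cor:volume}
Let $N(v)$ be the largest number of irreducible components of a stable limit of minimal surfaces of general type with $K^2=v$. Then
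\[
5v-70\leq N(v)\leq5v+36\qquad\text{for all }v\geq44.
\]
Moreover, $N(v)\geq5v$ for every positive multiple $v$ of $4$.
\end{corollary}

\begin{remark}
The new content of these statements lies in the lower bounds. We do not determine the exact value of $N(K^2,\chi)$ outside the cases of Theorem~\ref{thm:exact}, and the constants in Theorem~\ref{thm:general} are not optimized. We also do not treat surfaces of positive signature. There \eqref{eq:lee} cannot always be sharp, because the surfaces with $K^2=9\chi$ are rigid.
\end{remark}

\section{Preliminaries}

\subsection{Stable limits}
\label{sec:stable}

We work over $\mathbb{C}$ and write $e(\,\cdot\,)$ for the topological Euler characteristic. Let $(\Delta,0)$ be a smooth pointed curve, which we shrink around $0$ whenever convenient. Consider a smooth projective family of minimal surfaces of general type over $\Delta\setminus\{0\}$. After a finite base change, the family of canonical models extends to a projective morphism $\mathcal{X}\rightarrow\Delta$ with the following properties \cite{KSB88}, \cite[Chapter~7]{KM98}:
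\begin{itemize}
\item $\mathcal{X}$ is normal and the fiber $X_0$ is reduced;
\item the pair $(\mathcal{X},X_0)$ is log canonical;
\item $K_\mathcal{X}$ is $\mathbb{Q}$-Cartier and ample over $\Delta$.
\end{itemize}
We call $\mathcal{X}$ the \emph{stable model} and $X_0$ the \emph{stable limit}. The latter is unaffected by further base change.

\subsection{Regular subdivisions}
\label{sec:subdivisions}

Let $A\subseteq\mathbb{Z}^2$ be a finite set with convex hull $P$. A \emph{height function} $h\colon A\rightarrow\mathbb{Q}$ defines the polyhedron
\[
\widetilde{P}=\conv\{(a,h(a))\mid a\in A\}+\mathbb{R}_{\geq0}(0,0,1)\subseteq\mathbb{R}^3.
\]
The projections of its bounded faces are the \emph{cells} of a \emph{regular subdivision} of $P$. Over a $2$-cell, the corresponding face is the graph of an affine function of the coordinates $(i,j)$. We call the coefficient of $j$ in this function the \emph{slope} of the cell. We use two elementary facts, for which we refer to \cite{DRS10}.
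\begin{itemize}
\item[(S1)] Let $h'$ be a second height function and let $\delta>0$ be small and rational. The subdivision defined by $h+\delta h'$ is obtained by subdividing each cell of $h$ according to $h'$. Here one uses the points of $A$ whose lifts lie on the corresponding face.
\item[(S2)] The face of a Minkowski sum $\widetilde{P}+\widetilde{Q}$ on which a linear function is minimal is the sum of the faces of $\widetilde{P}$ and $\widetilde{Q}$ on which it is minimal.
\end{itemize}

\subsection{Previous results}
\label{sec:previous}

We need the following form of the Bogomolov--Miyaoka--Yau inequality \cite[Theorem~10.14]{Kol92}. Let $(Y,D)$ be a projective log canonical surface pair with $D$ reduced and $K_Y+D$ nef. Then
\begin{equation}
\label{eq:bmy}
\frac{1}{3}(K_Y+D)^2\leq e(Y\setminus D)-\sum_{p\in Y\setminus D}\left(1-\frac{1}{r_p}\right)\leq e(Y\setminus D),
\end{equation}
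where $r_p$ is the order of the local fundamental group at $p$. The next result goes back to \cite{Lee99}. We include a proof to keep the paper self-contained.

\begin{proposition}
\label{prop:lee}
A stable limit of minimal surfaces of general type $S$ has at most $c_2(S)$ irreducible components.
\end{proposition}

\begin{proof}
By semistable reduction and the semistable minimal model program \cite[Chapter~7]{KM98}, after a base change the smooth family extends to $\mathcal{Y}\rightarrow\Delta$, where $\mathcal{Y}$ is $\mathbb{Q}$-factorial and terminal, $Y_0=\sum_{k\geq1}Y_k$ is reduced, $(\mathcal{Y},Y_0)$ is dlt, and $K_\mathcal{Y}$ is relatively nef. Let $D_k$ be the intersection of $Y_k$ with the other components. As $\mathcal{Y}$ has isolated singularities, $K_\mathcal{Y}|_{Y_k}=K_{Y_k}+D_k$, and $(Y_k,D_k)$ is dlt. The stable model is the relative canonical model of $\mathcal{Y}$. So the components of the stable limit correspond to the $Y_k$ with $(K_{Y_k}+D_k)^2>0$.

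The number $c_2(S)=e(S)$ is the integral, with respect to the Euler characteristic, of the constructible function $p\mapsto e(M_p)$ on $Y_0$, where $M_p$ is the Milnor fiber at $p$. If $p$ lies on a single component, then $M_p$ is the Milnor fiber of a smoothing of a normal surface germ. It is a connected Stein surface with $b_1=0$ by \cite{GS83}. Hence $e(M_p)\geq1$, with equality away from finitely many points. If $p$ lies on three components, then $Y_0$ has simple normal crossings at $p$ and $e(M_p)=0$.

Suppose that $p$ lies on exactly two components $Y_1,Y_2$. Then $(Y_1,D_1)$ is plt at $p$. Take the local index one cover of the divisor $Y_1$, which is \'etale away from $p$. The preimages $Y_1',Y_2'$ are Cartier, $Y_1'$ is normal, and $(Y_1',Y_2'|_{Y_1'})$ is plt. Therefore $Y_1'\cap Y_2'$ is a smooth curve, so the cover is smooth and $Y_1'+Y_2'$ has simple normal crossings. Thus $M_p$ has a finite unramified cover that is homotopy equivalent to a circle, and again $e(M_p)=0$.

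We obtain $c_2(S)\geq\sum_ke(Y_k\setminus D_k)$. By \eqref{eq:bmy} every summand is a nonnegative integer, and it is positive when $(K_{Y_k}+D_k)^2>0$.
\end{proof}

\section{Genus two fibrations associated to lattice polygons}
\label{sec:surfaces}

In this section we introduce the surfaces to be degenerated and write down pluricanonical forms on them. We fix an integer $b\geq0$, which will be the genus of the base curve, and we set
\[
\nu=1\ \text{ if }b=0,\qquad\nu=2\ \text{ if }b\geq1.
\]

\subsection{The surfaces}

\begin{definition}
\label{def:admissible}
A convex lattice polygon
\[
P=\{(i,j)\in\mathbb{R}^2\mid0\leq i\leq6,\ \varphi_-(i)\leq j\leq\varphi_+(i)\}
\]
is \emph{admissible} if the following hold.
\begin{enumerate}
\item Its vertical sides, on $i=0$ and $i=6$, have positive lengths $\lambda_0$ and $\lambda_6$. Moreover, $\varphi_-(0),\varphi_-(6)\in3\mathbb{Z}$.
\item The function $\varphi_+$ is affine. The function $\varphi_-$ is affine on $[0,3]$ and on $[3,6]$, and its derivative jumps at $i=3$ by $2\kappa/\nu$ for an integer $\kappa\geq0$.
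\item Each non-vertical edge lies on a line $j=\alpha+\beta i$ with $\nu\alpha\in2\mathbb{Z}$ and $\nu\beta\in\mathbb{Z}$.
\item If $b=0$, then $\varphi_+(i)-\varphi_-(i)\geq6$ for $i=2,4$.
\end{enumerate}
We put $\ell=\varphi_+(3)-\varphi_-(3)$, so that $\lambda_0+\lambda_6=2\ell-6\kappa/\nu$.
\end{definition}

\begin{lemma-definition}
\label{lem:surfaces}
Let $P$ be admissible and let $A\subseteq P\cap\mathbb{Z}^2$ contain the vertices of $P$. Let $F=\sum_{(i,j)\in A}c_{ij}x^it^j$ have general coefficients. If $b=0$, let $B$ be the projective $t$-line and put $G=w=1$. If $b\geq1$, let $G=\sum_{k=1}^{2b+1}c'_kt^k$ have general coefficients, and let $B$ be the smooth projective curve of genus $b$ given by $w^2=G(t)$.

Then the relatively minimal genus $2$ fibration $f\colon S\rightarrow B$ defined by $y^2=F(x,t)$ is a minimal surface of general type with
\begin{align*}
\chi(\mathcal{O}_S)&=\nu\ell-\kappa+(b-1),\\
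K_S^2&=2\nu\ell-\kappa+8(b-1),\\
c_2(S)&=10\nu\ell-11\kappa+4(b-1).
\end{align*}
We call $S$ a \emph{surface of type $(P,b)$}.
\end{lemma-definition}

\begin{proof}
By Bertini's theorem, $F$ and its truncations to the edges of $P$ define smooth curves in $(\mathbb{C}^*)^2$. The map $t\colon B\rightarrow\mathbb{P}^1$ has degree $\nu$ and is totally ramified over $0$ and $\infty$. Let $B^\circ$ be the preimage of $\mathbb{C}^*$.

\medskip

\textbf{The fibers over $B^\circ$.} The closure $\Gamma\subseteq\mathbb{P}^1\times\mathbb{C}^*$ of the curve $F=0$ is smooth and has degree $6$ over $\mathbb{C}^*$. Being smooth, it contains no fiber. A curve in the torus that is nondegenerate for $P$ has Euler characteristic $-2\operatorname{area}(P)$ by \cite{Kho78}. Since $2\operatorname{area}(P)=3(\lambda_0+2\ell+\lambda_6)$, we get
\[
-e(\Gamma)=2\operatorname{area}(P)-\lambda_0-\lambda_6=10\ell-12\kappa/\nu.
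\]
The roots of a general $G$ are not branch points of $\Gamma\rightarrow\mathbb{C}^*$. So the pullback of $\Gamma$ to $\mathbb{P}^1\times B^\circ$ is smooth, and so is the double cover branched along it. Its fiber $S_p$ over $p\in B^\circ$ has Euler characteristic $4-\#\Gamma_{t(p)}$. Hence
\begin{equation}
\label{eq:euler}
\sum_{p\in B^\circ}(e(S_p)+2)=-\nu e(\Gamma)=10\nu\ell-12\kappa.
\end{equation}

\medskip

\textbf{The fibers over $t=0,\infty$.} Let $z$ be a local coordinate on $B$ with $t=z^\nu$. For a lower edge of $P$ on the line $j=\alpha+\beta i$, substitute
\begin{equation}
\label{eq:substitution}
x=z^{-\nu\beta}\xi,\qquad y=z^{\nu\alpha/2}\eta.
\end{equation}
The equation becomes $\eta^2=\sum c_{ij}\xi^iz^{\nu(j-\alpha-\beta i)}$, and at $z=0$ only the terms on the edge remain. If $\kappa=0$, they form a squarefree sextic, so the fiber is smooth. For the same reason the fiber over $t=\infty$ is smooth.

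Suppose that $\kappa>0$. The left and right lower edges give coordinates $\xi_1$ and $\xi_2=z^{2\kappa}\xi_1$. These define a model of the $x$-line whose central fiber consists of two lines. They meet at the origin of the chart $u_1u_2=z^{2\kappa}$, where $u_1=\xi_1^{-1}$ and $u_2=\xi_2$. Near that point the equation reads $\eta_1^2=u_1^{-3}\cdot(\text{unit})$. The normalized double cover is therefore locally $v_1v_2=z^\kappa$, with $u_k=v_k^2$. Over each of the two lines it is branched at this point and at three further distinct points. So the fiber consists of two smooth elliptic curves meeting at an $A_{\kappa-1}$ point of the surface. On the minimal resolution, this fiber contributes $\kappa$ to the sum of the numbers $e(S_p)+2$.

We have constructed a normal model $S'\rightarrow B$ with at most one Du Val singularity and with relatively ample canonical class. Its minimal resolution is $S$. The formula for $c_2(S)$ now follows from \eqref{eq:euler}.

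\medskip

\textbf{The holomorphic invariants.} The relative forms
\[
\omega_k=\frac{x^k}{y}\frac{dx}{x},\qquad k=1,2,
\]
are a basis of $f_*\omega_{S/B}$ over $B^\circ$. By \eqref{eq:substitution}, the order of $z^{\nu\varphi_-(2k)/2}\omega_k$ along the component of the fiber of $S'$ associated to a lower edge is
\[
\frac{\nu}{2}\bigl(\varphi_-(2k)-\alpha-2k\beta\bigr)\geq0.
\]
It is zero exactly when the edge passes over $i=2k$. So these two forms are regular and restrict to linearly independent forms on the fiber, which means that they are a local basis. The situation at $t=\infty$ is analogous. Thus $f_*\omega_{S/B}$ is the sum of two line bundles of degrees
\[
d_k=\frac{\nu}{2}\bigl(\varphi_+(2k)-\varphi_-(2k)\bigr),\qquad d_1+d_2=\nu\ell-\kappa.
\]
This gives $\chi(\mathcal{O}_S)=d_1+d_2+b-1$, and Noether's formula gives $K_S^2$.

\medskip

\textbf{Minimality.} Conditions (1) and (4) imply that $K_S^2>0$. If $b\geq1$, all rational curves on $S$ lie in fibers of $f$, so $S$ is minimal and not ruled. If $b=0$, then $d_1,d_2\geq3$, so $|K_S|$ has no base point on a general fiber. A $(-1)$-curve would be a fixed component of $|K_S|$, hence vertical, and there is no such curve. In both cases $S$ is minimal of general type.
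\end{proof}

\subsection{Pluricanonical forms}

Let $\gamma=-2$ if $b=0$ and $\gamma=2b$ if $b\geq1$. We define
\[
\Pi=\{(i,j)\in\mathbb{R}^2\mid2\leq i\leq4,\ \varphi_-(i)+2\leq j\leq\varphi_+(i)+\gamma\}.
\]

\begin{lemma}
\label{lem:forms}
Let $m\geq1$ and $(i,j)\in m\Pi\cap\mathbb{Z}^2$. Then
\[
\theta_{i,j,m}=\frac{x^it^j}{(FG)^m}\left(\frac{dx}{x}\wedge\frac{dt}{t}\right)^{\otimes2m}
\]
is a regular section of $2mK_S$.
\end{lemma}

\begin{proof}
Since $S'$ has Du Val singularities, it is enough to show that there are no poles along the curves of $S'$. We can write
\[
\theta_{i,j,m}=t^j\,\omega_1^{4m-i}\,\omega_2^{i-2m}\left(\frac{dt}{tw}\right)^{2m}.
\]
This is regular over $B^\circ$, because $2m\leq i\leq4m$ and $dt/(tw)$ is regular on $B^\circ$. The form $dt/(tw)$ has order $-\nu$ at $t=0$ and order $\nu\gamma/2$ at $t=\infty$. By \eqref{eq:substitution}, the order of $\theta_{i,j,m}$ along the component associated to a lower edge $j=\alpha+\beta i$ is
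\[
\nu(j-\beta i-m\alpha-2m).
\]
Along the fiber at infinity, with $\alpha,\beta$ now referring to the upper edge, the order is $\nu(m\alpha+\beta i+m\gamma-j)$. These numbers are nonnegative by the definition of $\Pi$.
\end{proof}

\section{Stable degenerations of surfaces of type \texorpdfstring{$(P,b)$}{(P,b)}}
\label{sec:degenerations}

We now bound from below the number of components of certain stable limits, without running the minimal model program. There are three steps:
\begin{enumerate}
\item In Section~\ref{sec:families} we degenerate $F$ and $G$ by means of height functions.
\item In Section~\ref{sec:criterion} we give a condition for a divisor on some birational model of the family to appear in the stable limit.
\item In Section~\ref{sec:cells} we verify it for the cells that meet the interior of $\Pi$.
\end{enumerate}

\subsection{One-parameter degenerations}
\label{sec:families}

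\begin{definition}
\label{def:degeneration}
Let $P$ and $A$ be as in Lemma--Definition~\ref{lem:surfaces}, and let $h$ be a height function on $A$. If $b\geq1$, let $Q=\{0\}\times[1,2b+1]$ and let $g$ be a height function on its lattice points. If $b=0$, let $Q$ be the origin and $g=0$. After multiplying $h$ and $g$ by the same positive integer, we assume that their values are even integers. Put
\[
F_\varepsilon=\sum_{(i,j)\in A}c_{ij}\varepsilon^{h(i,j)}x^it^j,\qquad G_\varepsilon=\sum_{k=1}^{2b+1}c'_k\varepsilon^{g(k)}t^k,
\]
with general complex coefficients, and with $G_\varepsilon=1$ if $b=0$. The generality conditions of Lemma--Definition~\ref{lem:surfaces} hold at $\varepsilon=1$, hence for all but finitely many $\varepsilon$. We obtain a family of surfaces of type $(P,b)$, and we denote its stable limit at $\varepsilon=0$ by $X_0(h,g)$.

The bounded faces of $\widetilde{R}=\widetilde{P}+\widetilde{Q}$ project onto a subdivision of $P+Q$, which we call the \emph{mixed subdivision}. If $b\geq1$, we say that one of its $2$-cells is \emph{even} when the corresponding face of $\widetilde{Q}$ in (S2) is a vertex lying over $(0,k)$ with $k$ even.
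\end{definition}

\subsection{Detecting components of the stable limit}
\label{sec:criterion}

Let $\mathcal{X}\rightarrow\Delta$ be a stable model and let $\varepsilon$ be a nonzero function on $\Delta$ that vanishes at $0$. By a \emph{vertical divisor} we mean a prime divisor $E$ on a normal birational model of $\mathcal{X}$ with $\ord_E(\varepsilon)>0$, and we identify $E$ with its valuation. Let $\theta$ be a regular $m$-canonical form on the generic fiber. It defines a rational $m$-canonical form
\[
\widehat{\theta}=\theta\wedge(d\varepsilon/\varepsilon)^{\otimes m}
\]
on $\mathcal{X}$. We say that $\theta$ is \emph{logarithmic} if $\ord_E(\widehat{\theta})\geq-m$ for all vertical divisors $E$.

\begin{lemma}
\label{lem:criterion}
Let $E$ be a vertical divisor, and let $\theta_0,\theta_1,\theta_2$ be logarithmic $m$-canonical forms with $\ord_E(\widehat{\theta}_k)=-m$. Suppose that $\theta_1/\theta_0$ and $\theta_2/\theta_0$ restrict to algebraically independent functions on $E$. Then $E$ is an irreducible component of $X_0$.
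\end{lemma}

\begin{proof}
Replacing the forms by powers, we may assume that $mK_\mathcal{X}$ is Cartier. Each $\widehat{\theta}_k$ is then a section of the line bundle $m(K_\mathcal{X}+X_0)$ near $X_0$. Let $Z_k$ be its divisor of zeros. We have
\[
-m=\ord_E(\widehat{\theta}_k)=m\cdot a(E,\mathcal{X},X_0)+\ord_E(Z_k),
\]
and the discrepancy $a(E,\mathcal{X},X_0)$ is at least $-1$. Hence $\ord_E(Z_k)=0$. The two ratios are therefore regular at the generic point of the center of $E$ on $\mathcal{X}$, and their restrictions to $E$ are pulled back from this center. So the center has dimension $2$, and it is a component of $X_0$. As $\mathcal{X}$ is normal, $E$ is the valuation of that component.
\end{proof}

\subsection{The components associated to the cells}
\label{sec:cells}

\begin{proposition}
\label{prop:cells}
The number of irreducible components of $X_0(h,g)$ is at least the number of $2$-cells of the mixed subdivision that meet the interior of $\Pi$, where even cells are counted twice.
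\end{proposition}

\begin{proof}
Let $\mathcal{Z}$ be the toric threefold, with torus coordinates $x,t,\varepsilon$, given by a smooth refinement of the normal fan of $\widetilde{R}$. It is proper over the affine $\varepsilon$-line. The monomials of $F_\varepsilon$ and those of $G_\varepsilon$ span two base point free linear systems on $\mathcal{Z}$. By Bertini's theorem, the closures of $\{F_\varepsilon=0\}$ and $\{G_\varepsilon=0\}$ form, together with the toric boundary, a simple normal crossing divisor $\mathcal{D}$. The function field of the stable model $\mathcal{X}\rightarrow\Delta$ is the finite extension $\mathbb{C}(\Delta)(x,t,y,w)$ of $\mathbb{C}(\mathcal{Z})$.

Let $\sigma$ be a $2$-cell meeting the interior of $\Pi$, let $\widetilde{\sigma}$ be the facet of $\widetilde{R}$ over it, and let $D_\sigma\subseteq\mathcal{Z}$ be the corresponding toric divisor. This divisor lies over $\varepsilon=0$. Choose three affinely independent rational points of $\sigma\cap\Pi$ and lift them to $\widetilde{\sigma}$. Multiplying by a suitable positive integer $m$, we obtain lattice points
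\[
u_k=(i_k,j_k,n_k)\in m\widetilde{\sigma},\qquad k=0,1,2.
\]
By Lemma~\ref{lem:forms}, applied to $F_\varepsilon$ and $G_\varepsilon$, the $2m$-canonical forms $\theta_k=\varepsilon^{n_k}\theta_{i_k,j_k,m}$ are regular on the generic fiber.

The form $\widehat{\theta}_k$ is pulled back from $\mathcal{Z}$. Along the toric divisor with primitive ray generator $\rho$ it has order
\[
\langle\rho,u_k\rangle-m\min_{\widetilde{R}}\langle\rho,\cdot\,\rangle-2m\geq-2m,
\]
with equality for $D_\sigma$. Along the other components of $\mathcal{D}$ it has order $-m$. Hence it is a section of $2m(K_\mathcal{Z}+\mathcal{D})$. Every vertical divisor has a center on $\mathcal{Z}$, and forms with logarithmic poles pull back to forms with logarithmic poles. So $\theta_k$ is logarithmic.

Let $E$ be any extension of the valuation $D_\sigma$ to $\mathbb{C}(\mathcal{X})$. It is a vertical divisor. At the generic point of $D_\sigma$ the form $\widehat{\theta}_k$ generates $2m(K_\mathcal{Z}+D_\sigma)$, so the Hurwitz formula gives $\ord_E(\widehat{\theta}_k)=-2m$. The ratios $\theta_1/\theta_0$ and $\theta_2/\theta_0$ are independent characters of the open orbit of $D_\sigma$. They are thus algebraically independent on $E$. By Lemma~\ref{lem:criterion}, $E$ is a component of $X_0(h,g)$. Different cells give different components, since the valuations differ on $\mathbb{C}(\mathcal{Z})$.

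Finally, suppose that $\sigma$ is even, with vertex $(0,k)$. The function
\[
\frac{w}{\sqrt{c'_k}\,\varepsilon^{g(k)/2}\,t^{k/2}}
\]
has a square which restricts to $1$ on $D_\sigma$, so it restricts to $\pm1$ on $E$. The involution $w\mapsto-w$ of $\mathbb{C}(\mathcal{X})$ changes this sign. It therefore sends $E$ to a different extension of $D_\sigma$, and $\sigma$ gives at least two components.
\end{proof}

\section{The subdivisions associated to a spine}
\label{sec:spine}

We now choose the height functions. The aim is to connect as many triangles as possible to the line $i=3$.

\begin{definition}
A \emph{spine} of an admissible polygon $P$ is a segment $\Sigma=\{3\}\times[p,q]$, with integers $p\leq q$ and $p\equiv2\pmod3$, which lies in the interior of $P$ if $b\geq1$, and in the interior of $\Pi$ if $b=0$. We write $L=q-p$ and, for an integer $\lambda\geq1$,
\[
r(\lambda)=\lambda+L+\min\{\lambda,L+1\}+2\min\{\lambda,L\}.
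\]
Let $c$ be the total lattice length of the non-vertical edges of $P$, and set
\[
r(P,\Sigma)=c+r(\lambda_0)+r(\lambda_6).
\]
\end{definition}

\begin{proposition}
\label{prop:triangulation}
There is a regular triangulation of $P$ with lattice vertices, among which are all the lattice points of $\Sigma$, such that exactly $r(P,\Sigma)$ triangles have a vertex on $\Sigma$.
\end{proposition}

\begin{proof}
Give height $1$ to the lattice points of $\partial P$ and height $0$ to those of $\Sigma$. The $2$-cells of the resulting subdivision are the two trapezoids spanned by $\Sigma$ and a vertical side, and one triangle for each non-vertical edge, with apex at an endpoint of $\Sigma$. (The trapezoids are triangles if $L=0$.)

We refine this subdivision by (S1), using a function $h'$ that is strictly convex along $\Sigma$ and along each edge of $P$. The triangles over the non-vertical edges are cut into $c$ triangles in all, each with a vertex on $\Sigma$.

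Consider a trapezoid whose vertical side has length $\lambda$. Order the unit segments of this side and of $\Sigma$ by the increments of $h'$ along them, which we take to be distinct. The trapezoid is then cut into $\lambda+L$ triangles, one based on each unit segment, and they appear from bottom to top in this order. Once $h'$ is fixed on $\Sigma$, we can realize any shuffle of the two sequences of segments, independently for the two trapezoids. We choose the one that alternates
\[
\text{side},\ \text{spine},\ \text{side},\ \text{spine},\ \ldots
\]
for as long as possible, followed by the remaining segments. The alternating part contains $\min\{\lambda,L+1\}$ triangles based on the side and $\min\{\lambda,L\}$ triangles based on $\Sigma$.

We claim that these triangles have lattice centroids. For an edge joining the point with second coordinate $j$ on the side to the point $(3,k)$, let $d=k-j$. The lowest such edge has $d\equiv2\pmod3$, by Definition~\ref{def:admissible}~(1) and the choice of $p$. Crossing a triangle based on the side lowers $d$ by one, and crossing a triangle based on $\Sigma$ raises it by one. Hence, in the alternating part, the lower edge of a triangle of the first kind has $d\equiv2$, and that of a triangle of the second kind has $d\equiv1$. The second coordinates of the vertices add up to $3j+d+1$ and $3j+2d+1$, respectively. Both sums are divisible by $3$, and so are all the first coordinates. This proves the claim.

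Finally, add these centroids with heights slightly below the corresponding facets. By (S1), each of these triangles is cut into three, and the other triangles are unchanged. For a triangle based on the side, two of the three pieces have a vertex on $\Sigma$. For a triangle based on $\Sigma$, all three do. So the trapezoid contains $r(\lambda)$ triangles with a vertex on $\Sigma$.
\end{proof}

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[x=1.6cm,y=1.05cm]
\fill[black!12] (2,1)--(4,2)--(4,5)--(2,4)--cycle;
\draw[line width=1pt] (0,0)--(6,3)--(6,6)--(0,3)--cycle;
\foreach \n in {0,1,2}{
\draw (0,\n)--(3,\n+2)--(0,\n+1);
\draw (0,\n)--(1,\n+1)--(0,\n+1);
\draw (1,\n+1)--(3,\n+2);
\draw (6,\n+3)--(3,\n+2)--(6,\n+4);
\draw (6,\n+3)--(5,\n+3)--(6,\n+4);
\draw (5,\n+3)--(3,\n+2);
\fill (1,\n+1) circle (1.6pt);
\fill (5,\n+3) circle (1.6pt);
\fill (3,\n+2) circle (2.6pt);
}
\foreach \n in {1,2}{
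\draw (3,\n+1)--(2,\n+1)--(3,\n+2);
\draw (0,\n)--(2,\n+1);
\draw (3,\n+1)--(4,\n+2)--(3,\n+2);
\draw (6,\n+3)--(4,\n+2);
\fill (2,\n+1) circle (1.6pt);
\fill (4,\n+2) circle (1.6pt);
}
\draw (2,1)--(3,2)--(4,2);
\draw (2,4)--(3,4)--(4,5);
\draw[line width=2pt] (3,2)--(3,4);
\node[below] at (0,0) {$(0,0)$};
\node[below right] at (6,3) {$(6,3)$};
\end{tikzpicture}
\caption{The triangulation used for Theorem~\ref{thm:exact} when $8\chi-K^2=36$. The spine is drawn in bold, and the strip $2\leq i\leq4$ is shaded.}
\label{fig:triangulation}
\end{figure}

\begin{proposition}
\label{prop:many}
Let $\Sigma$ be a spine of an admissible polygon $P$. There is a family of surfaces of type $(P,b)$ whose stable limit has at least
\[
r(P,\Sigma)\ \text{ components if }b=0,\qquad2r(P,\Sigma)+4(b-1)\ \text{ components if }b\geq1.
\]
\end{proposition}

\begin{proof}
Let $A$ and $h$ define the triangulation of Proposition~\ref{prop:triangulation}. If $b=0$, every triangle with a vertex on $\Sigma$ meets the interior of $\Pi$, and Proposition~\ref{prop:cells} applies.

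Assume that $b\geq1$. Then $\Sigma+(\{0\}\times[2,2b])$ lies in the interior of $\Pi$. Fix a lattice point $v\in\Sigma$. It lifts to a vertex of $\widetilde{P}$, so the gradients of the affine functions that support $\widetilde{P}$ only at this vertex form a nonempty open set. We can thus find an open interval $I$ with two properties:
\begin{itemize}
\item every element of $I$ is the coefficient of $j$ in such an affine function;
\item $I$ contains the slope of no triangle.
\end{itemize}
Choose $g$ with strictly increasing increments $s_k=g(k+1)-g(k)$, $1\leq k\leq2b$, as follows. The number $s_1$ lies below $I$ and below the slopes of all triangles. The number $s_{2b}$ lies above $I$ and above all these slopes. The numbers $s_2,\ldots,s_{2b-1}$ lie in $I$.

By (S2), each triangle $\tau$ gives a cell $\tau+(0,k)$ of the mixed subdivision, with $k=2$ if its slope is below $I$ and $k=2b$ otherwise. This cell is even. If $\tau$ has a vertex on $\Sigma$, then the cell meets the interior of $\Pi$. These cells account for $2r(P,\Sigma)$ components.

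Moreover, for $2\leq k\leq2b-1$ the segment $v+(\{0\}\times[k,k+1])$ is an edge of the mixed subdivision, again by (S2). It lies in the interiors of $\Pi$ and of $P+Q$. So it belongs to two $2$-cells, both of which meet the interior of $\Pi$. These two cells have slope $s_k$. They are therefore distinct from the cells for other values of $k$ and from the cells coming from triangles. This gives $2(2b-2)$ further cells, and we conclude by Proposition~\ref{prop:cells}.
\end{proof}

\section{The maximal number of components}
\label{sec:count}

The upper bounds in Theorems~\ref{thm:exact} and \ref{thm:general} are given by Proposition~\ref{prop:lee}. For the lower bounds we apply Proposition~\ref{prop:many} to the data in Table~\ref{tbl:polygons}, whose parameters are specified in the proofs.

\begin{table}[hbtp]
\centering
\caption{The admissible polygons and their spines $\{3\}\times[p,q]$.}
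\label{tbl:polygons}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\varphi_-(i)$ & $\varphi_+(i)$ & $[p,q]$\\
\hline
Theorem~\ref{thm:exact} & $i/2$ & $n+i/2$ & $[2,n+1]$\\
\hline
Theorem~\ref{thm:general}, $b=0$ & $2\kappa\max\{0,i-3\}$ & $\ell+s(i-3)$ & $[5,\ell-3]$\\
\hline
Theorem~\ref{thm:general}, $b\geq1$ & $\kappa\max\{0,i-3\}$ & $\ell+s(i-3)$ & $[2,\lceil\ell\rceil-1]$\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $8\chi-K^2=12n$ with $n\geq0$.

If $n=0$, take products of curves of genera $2$ and $\chi+1$, and let the factors degenerate to stable curves with $2$ and $2\chi$ components. The stable limit is the product of the limits \cite{vO05}. It has $4\chi=12\chi-K^2$ components.

Let $n\geq1$ and put $b=\chi-2n+1$. Since $6(b-1)=K^2-2\chi\geq0$, we have $b\geq1$. The parallelogram $P$ in the first row of Table~\ref{tbl:polygons} is admissible, with $\kappa=0$ and $\ell=\lambda_0=\lambda_6=n$; see Figure~\ref{fig:triangulation}. By Lemma--Definition~\ref{lem:surfaces}, a surface $S$ of type $(P,b)$ has
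\[
\chi(\mathcal{O}_S)=2n+b-1=\chi,\qquad K_S^2=4n+8(b-1)=K^2,
\]
and $c_2(S)=20n+4(b-1)$. Here $c=6$ and $L=n-1$, so $r(n)=5n-3$ and $r(P,\Sigma)=10n$. Proposition~\ref{prop:many} gives a stable limit with at least $20n+4(b-1)=c_2(S)$ components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write
\[
K^2-2\chi=6(b-1)+\kappa,\qquad b\geq0,\quad0\leq\kappa\leq5,
\]
and define $\ell$ by $\nu\ell=\chi-b+1+\kappa$. Then $6\nu\ell-7\kappa=8\chi-K^2\geq150$. It follows that $\nu\ell\geq25$ and $\nu\ell>6\kappa$.

Let $s=0$ if $\nu\ell$ is even and $s=1/\nu$ otherwise, and take $P$ and $\Sigma$ from the appropriate row of Table~\ref{tbl:polygons}. We have
\[
\lambda_0=\ell-3s>0,\qquad\lambda_6=\ell+3s-6\kappa/\nu>0.
\]
The non-vertical edges have
\[
(\nu\alpha,\nu\beta)\in\{(0,0),\ (-6\kappa,2\kappa),\ (\nu\ell-3\nu s,\nu s)\}.
\]
Hence $P$ is admissible, and $\Sigma$ is a spine. By Lemma--Definition~\ref{lem:surfaces}, the surfaces of type $(P,b)$ have the prescribed invariants $K^2$ and $\chi$.

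In both cases $c\geq9$ and $\lambda_0\geq L$. Since $r(\lambda)\geq L+4\min\{\lambda,L\}$, we obtain
\[
r(P,\Sigma)\geq9+6L+4\min\{\lambda_6,L\}.
\]

\noindent\textbf{Case 1:} $b=0$. Here $L=\ell-8$ and $\lambda_6\geq\ell-6\kappa$, so
\[
r(P,\Sigma)\geq10\ell-39-4\max\{8,6\kappa\}.
\]
As $c_2=10\ell-11\kappa-4$, the stable limit in Proposition~\ref{prop:many} falls short of $c_2$ components by at most
\[
35+4\max\{8,6\kappa\}-11\kappa\leq100.
\]

\noindent\textbf{Case 2:} $b\geq1$. Here $L\geq\ell-3$ and $\lambda_6\geq\ell-3\kappa$, so
\[
r(P,\Sigma)\geq10\ell-9-12\max\{1,\kappa\}.
\]
As $c_2=20\ell-11\kappa+4(b-1)$, the shortfall is at most
\[
18+24\max\{1,\kappa\}-11\kappa\leq83.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Noether's inequality $v\geq2\chi-6$ gives $12\chi-v\leq5v+36$, so the upper bound follows from Proposition~\ref{prop:lee}. For $v\geq44$, let $\chi=\lfloor v/2\rfloor+3$. Then $2\chi-6\leq v\leq8\chi-150$ and $12\chi-v\geq5v+30$. Theorem~\ref{thm:general} gives $N(v)\geq5v-70$. If $4$ divides $v$, then Theorem~\ref{thm:exact} gives $N(v,v/2)=5v$.
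\end{proof}

\end{document}
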